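\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\D}{\mathbb D}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\Kv}{K_{\mathrm v}}
\newcommand{\area}{\,dA}
\newcommand{\harea}{\,dA_\eta}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\title{The $p$-Weil--Petersson variational problem\\ for every exponent $p>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
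\begin{document}
\maketitle

\begin{abstract}
We solve the boundary value problem for the energies
\[
 \I_p(f)=\int_\D\frac{|\mu_f|^p}{(1-|\mu_f|^2)^{\max\{2,p\}/2}}\harea,\qquad 1<p<\infty,
\]
and for their inverse forms in the monotone Sobolev class. A monotone competitor of finite energy exists exactly when the data lie in the integrable Teichm\"uller space $T^p$.

For every $p\geq\pc=1+1/\sqrt2$ there is then a unique minimiser. It is a quasiconformal diffeomorphism, its dilatation is bounded in terms of its energy, and it varies continuously with $p$. Martin and Yao obtained such a minimiser for $\pc<p\leq2$.

For $1<p<\pc$ the relaxed energy has a unique minimiser, which is quasiconformal. The original infimum is attained if and only if the dilatation of this map is at most the variational cutoff $\Kv(p)$. In particular, minimisers with rank-one derivatives on a set of positive area do not exist.
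\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the distortion energies introduced by Martin and Yao in \cite{MY1,MY2}. Let $\eta(z)=(1-|z|^2)^{-2}$ and $dA_\eta=\eta\area$. For a real $2\times2$ matrix $A$, let $|A|$ be its operator norm, and put $K_A=|A|^2/\det A$ when $\det A>0$. In terms of the pointwise dilatation $K_f=K_{Df}$, the energy is
\[
 \I_p(f)=\int_\D P_p(K_f)\harea,\qquad
 P_p(k)=\frac{r^p}{(1-r^2)^{\max\{2,p\}/2}},\qquad r=\frac{k-1}{k+1}.
\]
For a general profile $P$ we write $\I_P$ for the same integral, and define the inverse energy by
\[
 \E_P(h)=\int_\D\eta(h)W_P(Dh)\area,\qquad
 W_P(A)=\begin{cases}P(K_A)\det A,&\det A>0,\\
 |A|^2\lim_{k\to\infty}P(k)/k,&\det A=0,\end{cases}
\]
with $W_P(0)=0$. Thus $\E_P(f^{-1})=\I_P(f)$ for quasiconformal $f$. We abbreviate $\E_{P_p}$ to $\E_p$.

Let $f_0$ be an orientation-preserving circle homeomorphism and $\beta=f_0^{-1}$. The class $\M_\beta$ consists of the continuous monotone surjections $h:\overline\D\to\overline\D$ with trace $\beta$ such that $h(\D)\subset\D$, $h\in W^{1,2}(\D)$, $J_h\geq0$ and $\E_p(h)<\infty$. We do not assume that $\beta$ is quasisymmetric. Guo's space $T^p$ \cite{Guo} consists of the circle homeomorphisms having a quasiconformal extension with Beltrami coefficient in $L^p(dA_\eta)$.

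The profile $P_p$ is convex exactly when $p\geq\pc=1+1/\sqrt2$. For $p<\pc$, let $\Kv=\Kv(p)$ be the unique solution of $P_p'(k)=1/4$; this is the variational cutoff of \cite{MY2}. The convex envelope of $P_p$ is then
\begin{equation}\label{envelope}
 \overline P_p(k)=\begin{cases}P_p(k),&1\leq k\leq\Kv,\\
 P_p(\Kv)+\tfrac14(k-\Kv),&k\geq\Kv.\end{cases}
\end{equation}
For $p\geq\pc$ put $\overline P_p=P_p$. The associated \emph{relaxed} energies are denoted by $\overline\I_p$ and $\overline\E_p$.

For $f_0\in T^p$, a unique diffeomorphic minimiser was obtained in \cite[Theorem A]{MY1} when $p=2$, and in \cite[Theorem B]{MY2} when $\pc<p<2$. For $p>2$, the estimates of \cite[Theorems C and D]{MY2} presuppose a regular minimiser. The introduction of \cite{MY2} leaves four questions open:
\begin{itemize}[itemsep=0pt]
\item whether a monotone competitor of finite energy forces $f_0\in T^p$;
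\item regularity at $p=\pc$;
\item attainment in the monotone class for $1<p<\pc$;
\item two-sided continuity of the minimisers in $p$.
\end{itemize}
We answer all four, and construct the minimiser for $p>2$.

Related regularity theorems concern powers of the distortion on surfaces of finite area \cite{MYsurf}, the unweighted Ahlfors--Hopf equation \cite{MYAH}, and stationary points of conformally invariant, strongly polyconvex integrands \cite{GT}. They do not treat the present boundary value problem, in which the area is infinite and the profile may be degenerate or nonconvex.

\subsection{Main results}
\begin{mainthm}[The relaxed problem for all exponents]\label{A}
For $1<p<\infty$ the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $f_0\in T^p$;
\item $f_0$ has a homeomorphic extension $G$ of finite distortion with $\I_p(G)<\infty$;
\item $\M_\beta$ is nonempty.
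\end{enumerate}
In that case $\overline\E_p$ has exactly one minimiser $H_{(p)}$ in $\M_\beta$. This map and its inverse $F_{(p)}$ are quasiconformal and asymptotically conformal, and
\begin{equation}\label{mainbound}
 \|K_{F_{(p)}}\|_\infty\leq C_p\exp\bigl(C_p\,\overline\E_p(H_{(p)})\bigr).
\end{equation}
\end{mainthm}

The equivalence of (a) and (b) is \cite[Theorem E]{MY1}; the implication (c)$\Rightarrow$(a) answers the first question above.

\begin{mainthm}[The whole upper range]\label{B}
Let $\pc\leq p<\infty$ and $f_0\in T^p$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H_{(p)}$ is the only minimiser of $\E_p$ in $\M_\beta$, and $F_{(p)}$ is the only minimiser of $\I_p$ among homeomorphic extensions of $f_0$ of finite distortion.
\item Both are $C^{1,\alpha}_\loc$ diffeomorphisms for some $\alpha>0$. Unless they are M\"obius, their conformal sets are discrete, and they are real analytic elsewhere. For $\pc\leq p<2$ they are $C^{2,\alpha}_\loc$ for all $\alpha<(2-p)/(p-1)$.
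\item The Ahlfors--Hopf differential $\Phi_p$ of $H_{(p)}$ is holomorphic and, with $q=p/(p-1)$,
\[
 C^{-1}\I_p(F_{(p)})\leq\int_\D|\Phi_p|^q\eta^{1-q}\area\leq C\,\I_p(F_{(p)}),
\]
where $C$ depends only on $p$ and an upper bound for $\I_p(F_{(p)})$.
\item If $f_0\in T^{p_0}$ with $p_0\geq\pc$, then $F_{(p)}$, $H_{(p)}$ and $\Phi_p$ are continuous in $p\in[p_0,\infty)$. The maps converge uniformly and in $C^1_\loc$, and the differentials locally uniformly.
\end{enumerate}
\end{mainthm}

In particular, the conclusions of \cite[Theorems C and D]{MY2} for $p>2$ hold for the minimiser of every $f_0\in T^p$.

\begin{mainthm}[Attainment below the threshold]\label{C}
Let $1<p<\pc$ and $f_0\in T^p$. Then $\inf_{\M_\beta}\E_p=\overline\E_p(H_{(p)})$, and this infimum is attained if and only if
\[
 K_{H_{(p)}}\leq\Kv(p)\quad\text{almost everywhere}.
\]
In that case the only minimiser is $H_{(p)}$, and it is a diffeomorphism. The infimum is attained whenever it is less than a constant $\varepsilon_p>0$. For some smooth $f_0$ it is not attained.
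\end{mainthm}

Thus the rank-one alternative of \cite[Theorem A(iii)]{MY2} never occurs, and the range of exponents in Theorem~\ref{B} cannot be extended below $\pc$.

The proofs have three steps. We first prescribe the boundary map at finitely many points only, and impose a cap $K_f\leq N$. A Lagrange multiplier then produces a rational Hopf differential. Next, the derivatives of the solution along hyperbolic Killing fields turn out to be quasiregular. Their maximum principle gives a dilatation bound which uses ellipticity only near $K=1$, and this removes the cap. Finally, a length--area inequality compares the solution with every monotone map, and its error terms give uniqueness in the limit.

Several ingredients are borrowed. The scalar form of the Hopf equation and the comparison by convexity in $K$ come from \cite[Proposition 7.5 and Theorem 9.8]{MY2}. Approximation by polygons is classical for extremal quasiconformal maps \cite{RS}. Differentiating along Killing fields is a standard device for minimal graphs. For quasiregular gradients see \cite{BI}, and for the use of injectivity in difference quotients see \cite{ACFJK}. Relaxation of conformally invariant energies by convexifying in $K$ is studied in \cite{MVGSN}.

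We do not treat $0<p\leq1$. Nor do we prove that \eqref{mainbound} is sharp, or that the minimum value, as opposed to the minimiser, is continuous in $p$.

\section{Preliminaries}
\subsection{Conventions and profiles}
Constants depend only on $p$ unless otherwise indicated; on $[\pc,\infty)$ they can be taken locally uniform in $p$. All energies are invariant under disk automorphisms on either side, so we assume that $f_0$ fixes $1,i,-i$.

We have $P_2(k)=(k-1)^2/4k$, and $P_p=P_2^{p/2}$ for $p\geq2$. For $1<p\leq2$, differentiation gives $P_p'(k)\to1/4$ as $k\to\infty$, and
\[
 P_p''(k)=\frac{(k-1)^{p-2}(k+1)^{-p}}{2k^3}\Bigl[\bigl(2(p-1)^2-1\bigr)k^2+2(p-1)k+1\Bigr];
\]
compare \cite[Lemma 9.1]{MY2}. Hence $P_p''>0$ on $(1,\infty)$ when $p\geq\pc$. When $p<\pc$, the derivative $P_p'$ rises to a maximum and then decreases to $1/4$. This gives \eqref{envelope}, with $P_p''>0$ on $(1,\Kv]$ and $\overline P_p<P_p$ on $(\Kv,\infty)$. Moreover $\overline P_p\leq P_p\leq C\overline P_p$. For $p\leq2$ we have $P_2\leq\overline P_p$, since $P_2$ is a convex minorant of $P_p$.

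Call $P$ \emph{admissible} if $P=P_p$ with $p\geq\pc$, or if $P=\overline P_p+\delta P_2$ with $p<\pc$ and $0<\delta\leq1$. Such a profile is $C^1$, with $P(1)=P'(1)=0$. On $(1,\infty)$ it is smooth with $P''>0$, apart from one possible jump of $P''$ at $\Kv$. With constants independent of $\delta$,
\begin{equation}\label{profile}
 P''(k)\asymp(k-1)^{p-2}\ \text{ near }k=1,\qquad
 kP'(k)\leq C(p,k_1)P(k)\ \text{ for }k\geq k_1>1.
\end{equation}
If $P$ is admissible or $P=\overline P_p$, and $s=P'(k)$, the tangent line at $k$ gives
\begin{equation}\label{young}
 W_P(A)\geq s|A|^2-\bigl(ks-P(k)\bigr)\det A\qquad(\det A\geq0).
\end{equation}
For $P=\overline P_p$ and $A\ne0$, equality forces $\det A>0$ and $K_A=k$, provided that $p\geq\pc$ or $k<\Kv$.

\subsection{Known results that are used}
We use the basic theory of planar quasiregular maps, constants included, from \cite{AIM}: Stoilow factorisation, local estimates, compactness, Hurwitz's theorem and the maximum principle. A quasiconformal map with H\"older coefficient is a $C^{1,\alpha}_\loc$ diffeomorphism, with Schauder estimates; see also \cite{ACFJK}.

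\begin{proposition}[Changes of variable, barriers and semicontinuity]\label{known}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $H\in\M_\beta$ and Borel $\varphi\geq0$, we have $\int_\D\varphi(H)J_H\area=\int_\D\varphi\area$.
\item If $G$ is as in Theorem~\ref{A}\textup{(b)}, then $G^{-1}\in\M_\beta$ and $\E_p(G^{-1})\leq\I_p(G)$.
\item A smooth orientation-preserving circle diffeomorphism has a quasiconformal extension with finite $\I_p$.
\item Let $P\geq0$ be convex and nondecreasing. If uniformly quasiconformal self-maps $f_n$ of $\D$ converge uniformly to $f$, then $\int_UP(K_f)\harea\leq\liminf_n\int_UP(K_{f_n})\harea$ for every open $U\subset\D$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) is the degree formula \cite[Lemma 9.5]{MY2}, whose proof needs only that the trace has degree one. In (ii), $G^{-1}$ is a $W^{1,2}$ map of finite distortion by \cite[Proposition 2.1(iv)]{MY2}. It is differentiable almost everywhere, and $K_{G^{-1}}=K_G\circ G^{-1}$ where its Jacobian is positive. The area formula gives the inequality. Part (iii) is in \cite[Proposition 2.3]{MY2}. For (iv), the function $(A,d)\mapsto P(\max\{1,|A|^2/d\})$ is convex on $d>0$, and $(Df_n,J_{f_n})$ converges weakly in $L^1_\loc$.
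\end{proof}

For a holomorphic quadratic differential $\Phi\not\equiv0$, we write $\zeta=x+iy$ for a natural coordinate, so that $d\zeta^2=\Phi\,dw^2$. Trajectories are horizontal, and lengths are measured by $|\Phi|^{1/2}|dw|$.

\begin{proposition}[Trajectories; {\cite[\S\S11, 14, 16, 19, 24]{St}}]\label{traj}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Phi$ is holomorphic in $\D$, all but countably many trajectories leave every compact set in both directions. An arc of a trajectory is the unique shortest curve between its endpoints.
\item If $\Phi$ is holomorphic and integrable on a finitely punctured sphere, all but finitely many trajectories are closed or recurrent. A closed trajectory minimises $\int|dx|$ in its free homotopy class.
\end{enumerate}
\end{proposition}

\section{Killing fields and a bound for the dilatation}
\subsection{The capped Hopf system}
Fix an admissible $P$ and $2\leq N<\infty$. A \emph{solution with cap $N$} is a quasiconformal self-map $f$ of $\D$, with $k=K_f\leq N$ and inverse $h$, such that
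\begin{equation}\label{hopf}
 \Phi=\eta(h)J_h\,(ks)(h)\,\frac{\overline{\mu_h}}{|\mu_h|}
\end{equation}
is holomorphic for some measurable function $s$ satisfying
\[
 s=P'(k)\ \text{ on }\{k<N\},\qquad s\geq P'(N)\ \text{ on }\{k=N\}.
\]
The right side of \eqref{hopf} is zero where $\mu_h=0$. If $P=P_p$ and $k<N$, this is the Ahlfors--Hopf differential of \cite{MY2}. Solutions are preserved by disk automorphisms on either side, and
\begin{equation}\label{mass}
 \int_{f(U)}|\Phi|\area=\int_Uks\harea.
\end{equation}
If $\Phi\equiv0$, then $f$ is M\"obius and the estimates below are trivial. Otherwise $Z=h(\Phi^{-1}(0))$ is discrete.

Locally off $Z$ put $g=\zeta\circ f=u+iv$; it is defined up to sign and a constant. By \eqref{hopf}, $h$ has its largest stretch in the $x$ direction, and
\begin{equation}\label{frame}
 du\perp dv,\qquad |du|_\eta=\sqrt s,\qquad t:=|dv|_\eta=k\sqrt s.
\end{equation}
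Thus $t$ is the hyperbolic operator norm of $Dg$. The relation between $s$ and $k$ determines $k=\kappa(t)$, with $\kappa:[0,\infty)\to[1,N]$ continuous and nondecreasing. Hence
\begin{equation}\label{system}
 du=-*\mathcal A(dv),\qquad\mathcal A(\xi)=\xi/\kappa(|\xi|_\eta).
\end{equation}
The derivative $D\mathcal A$ is symmetric, with eigenvalues $1/k$ and $\vartheta/k$. Here $\vartheta=kP''/(2P'+kP'')$ if $k<N$, and $\vartheta=1$ if $k=N$. By \eqref{profile},
\begin{equation}\label{elliptic}
 c(P,N)I\leq D\mathcal A\leq k^{-1}I,\qquad
 D\mathcal A\geq\tfrac12I\quad\text{when }t\leq a_0,
\end{equation}
where $c(P,N)>0$, and $a_0>0$ depends only on $p$. Also $\kappa$ is H\"older continuous, and $\kappa(t)-1\leq Ct^{2/(p-1)}$ for $t\leq a_0$. Finally, since $t^2=k^2P'(k)$ below the cap, \eqref{profile} gives
\begin{equation}\label{stress}
 ks\leq C(p,a)P(k)\quad\text{on }\{t>a,\ k<N\},\qquad a>0.
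\end{equation}

\subsection{Quasiregularity of Killing derivatives}
We use in particular the Killing fields $X_1=1-z^2$ and $X_2=i(1+z^2)$. They are linearly independent at every point of $\D$.

\begin{lemma}[Killing derivatives]\label{killing}
For each Killing field $X$, the function $\psi_X=(Xg)^2=\Phi(f)(Xf)^2$ is quasiregular in $\D$ and vanishes on $Z$. Its dilatation is bounded in terms of $c(P,N)$. Off $Z$ we have $g\in C^1\cap W^{2,2}_\loc$. The coefficient $\mu_f$ is locally H\"older and vanishes exactly on $Z$. In particular $f$ is a $C^{1,\alpha}_\loc$ diffeomorphism.
\end{lemma}
\begin{proof}
Let $T_\tau$ be the flow of $X$. Work first on a small disk off $Z$, with an injective branch $g$. Both $g$ and $g\circ T_\tau$ solve \eqref{system}. Therefore $G_\tau=(g\circ T_\tau-g)/\tau$ satisfies
\[
 d\re G_\tau=-*\mathsf A_\tau\,d\operatorname{Im}G_\tau,\qquad c(P,N)I\leq\mathsf A_\tau\leq I,
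\]
where $\mathsf A_\tau$ is an average of $D\mathcal A$ along a segment. So the $G_\tau$ are uniformly quasiregular. They converge to $Xg$ in $L^2_\loc$, hence locally uniformly, and $Xg$ is quasiregular. Taking $X=X_1,X_2$ gives $g\in C^1\cap W^{2,2}_\loc$.

On a disk where $X\neq0$, injectivity of $g$ shows that $G_\tau$ has no zeros for small $\tau$. By Hurwitz's theorem, $Xg$ either has no zeros there or vanishes identically. The latter is impossible since $J_g>0$ almost everywhere.

Now let $z_0\in Z$, and suppose first that $X(z_0)\neq0$. In a punctured disk about $z_0$, the function $\psi_X$ is quasiregular, zero-free and integrable. The local sup estimate gives $|\psi_X|\leq C|z-z_0|^{-2}$. Factor $\psi_X=\Psi\circ\omega$, with $\omega$ quasiconformal on the whole disk. As $\omega$ is bi-H\"older, $\Psi$ is meromorphic at $\omega(z_0)$. Its order there is the winding number of $\psi_X$ on a small circle about $z_0$.

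On that circle, $Xf$ is the uniform limit of $(f\circ T_\tau-f)/\tau$. These quotients have no zeros in the enclosed disk, because $f$ is injective. So $Xf$ has winding number zero, and the order of $\Psi$ equals that of $\Phi$ at $f(z_0)$, which is positive. Hence $\psi_X$ extends quasiregularly with a zero at $z_0$. A field vanishing at $z_0$ is the difference of two fields which do not. Thus $\psi_X\to0$ for it too, and the singularity is removable.

Polarisation with $X_1,X_2,X_1+X_2$ shows that $g_z^2$ and $g_{\bar z}^2$ are locally H\"older on $\D$. So is $t=(|g_z|+|g_{\bar z}|)/\sqrt\eta$, which vanishes exactly on $Z$. By \eqref{frame},
\[
 \mu_f=-\frac{\kappa(t)-1}{\kappa(t)+1}\,\frac{|g_z^2|}{g_z^2},\qquad |g_z^2|\asymp\eta t^2.
\]
The first factor is H\"older and bounded by a positive power of $t$. Hence $\mu_f$ is locally H\"older, also across $Z$.
\end{proof}

\begin{corollary}[A maximum principle without ellipticity constants]\label{maxp}
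If $\Sigma$ is the hyperbolic circle of radius $R$ about $z_0$, then $t(z_0)\leq\cosh(2R)\max_\Sigma t$.
\end{corollary}
\begin{proof}
Take $z_0=0$, so that $\Sigma=\{|z|=\tanh R\}$. Choose $X=e^{i\theta}-e^{-i\theta}z^2$ with $|Xg(0)|=t(0)$. On $\Sigma$ we have $|X|_\eta\leq(1+|z|^2)/(1-|z|^2)=\cosh2R$, and $|\psi_X|\leq|X|_\eta^2t^2$. Apply the maximum principle to $\psi_X$.
\end{proof}

\subsection{From small stress to a global bound}
Let $\mathcal B_z$ be the image of $\D_{1/2}$ under an automorphism taking $0$ to $z$. It is a hyperbolic disk of radius less than one.

\begin{lemma}[Small stress]\label{small}
There are absolute constants $\varepsilon_0,C_0>0$, and $a_1=a_1(p)>0$, such that for $0<a\leq a_1$,
\[
 \int_{\mathcal B_z\cap\{t>a\}}ks\harea\leq\varepsilon_0a^2\quad\Longrightarrow\quad t(z)\leq C_0a.
\]
\end{lemma}
\begin{proof}
Take $z=0$ and call the integral $\mathcal N$. The functions $\omega_i=|X_iv|$ and $\omega=\max\{\omega_1,\omega_2\}$ are single-valued and continuous. On $\D_{1/2}$ we have $t/c_0\leq\omega\leq c_0t$, with $c_0\geq1$ absolute. Put $b=c_0a$ and $a_1=a_0/(2c_0^2)$. Then $\omega>b$ implies $t>a$, while $\omega<2b$ implies $t<2c_0^2a\leq a_0$.

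Differentiating \eqref{system} along $X_i$ gives
\[
 \operatorname{div}(\mathsf A\nabla\omega_i)=0\quad\text{on }\{\omega_i>0\},\qquad\mathsf A=D\mathcal A(dv).
\]
The corners of $\kappa$ do not affect the chain rule, since $\nabla t=0$ almost everywhere on a level set of $t$. Test with $\varphi^2(\omega_i-b)_+$, where $\varphi\in C_c^\infty(\D_{1/2})$ equals one on $\D_{1/3}$. Since $\mathsf A\leq I/k$ and $t^2/k=ks$,
\[
 \int_{\D_{1/3}\cap\{\omega_i>b\}}\mathsf A\nabla\omega_i\cdot\nabla\omega_i\area
 \leq4\int(\omega_i-b)_+^2\,\mathsf A\nabla\varphi\cdot\nabla\varphi\area\leq C\mathcal N.
\]

Let $\widetilde\omega=\min\{(\omega-b)_+,b\}$. Its gradient vanishes almost everywhere outside $\{b<\omega<2b\}$, and on that set $\mathsf A\geq I/2$. Moreover $t^2/\kappa(t)$ is increasing, so $ks\geq a^2/2$ wherever $\widetilde\omega>0$. Consequently
\[
 \int_{\D_{1/3}}\bigl(|\nabla\widetilde\omega|^2+\widetilde\omega^2\bigr)\area\leq C\mathcal N,
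\]
with $C$ absolute. By Fubini's theorem and the one-dimensional Sobolev inequality, $\widetilde\omega^2\leq C\mathcal N$ on some circle $|z|=\rho\in(1/4,1/3)$. For small $\varepsilon_0$ this gives $\omega<2b$, and so $t\leq2c_0^2a$, on that circle. Corollary~\ref{maxp} gives $t(0)\leq3c_0^2a$.
\end{proof}

\begin{proposition}[The global bound]\label{global}
Put $\mathcal N=\int_{\{t>a_1\}}ks\harea$. Then $t,k\leq C\exp(C\mathcal N)$ throughout $\D$, where $C$ depends only on $p$.
\end{proposition}
\begin{proof}
Assume $\mathcal N<\infty$, and let $n$ be the least integer exceeding $\mathcal N/(\varepsilon_0a_1^2)$. Consider the hyperbolic circles of radii $2,4,\dots,2n$ about a point $z_0$. Suppose each contains a point $z_j$ with $t(z_j)>C_0a_1$. By Lemma~\ref{small}, the disjoint disks $\mathcal B_{z_j}$ together contribute more than $\mathcal N$ to the integral, which is impossible. So $t\leq C_0a_1$ on one of the circles, and $t(z_0)\leq C_0a_1\cosh4n$ by Corollary~\ref{maxp}. Finally $t^2\geq k^2\,\overline P_p{}'(2)$ wherever $k\geq2$.
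\end{proof}

\section{The polygon problem}
Let $E\subset\Sone$ be a finite set properly containing $\{1,i,-i\}$. Let $\mathcal F_E$ be the family of quasiconformal self-maps of $\D$ which agree with $f_0$ on $E$. We call the points of $f_0(E)$ \emph{vertices}, and the open arcs between them \emph{sides}. Let $\mathcal Q_E$ be the real vector space of rational quadratic differentials which are real along $\Sone$ and have no poles except simple ones at vertices. These differentials are integrable.

\subsection{A length--area inequality}
For a Sobolev map $\chi$ into $\D$, the form $d(x\circ\chi)=\re(\sqrt{\Phi(\chi)}\,d\chi)$ is defined up to sign. The derivatives $\partial_x,\partial_y$ are taken in a natural coordinate of $\Phi$ in the source. Put
\[
 \mathcal R(\chi)=\int_\D\Bigl[\bigl(|\partial_x(x\circ\chi)|-1\bigr)^2+|\partial_y(x\circ\chi)|^2\Bigr]|\Phi|\area.
\]

\begin{lemma}[The Dirichlet principle with remainder]\label{dirichlet}
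Let $0\neq\Phi\in\mathcal Q_E$. Let $\chi:\overline\D\to\overline\D$ be continuous, with $\chi\in W^{1,2}_\loc(\D)$ and $\chi(\D)\subset\D$. Suppose its trace is an orientation-preserving homeomorphism fixing the vertices. Then
\[
 \int_\D|\nabla(x\circ\chi)|^2\area\geq\int_\D|\Phi|\area+\mathcal R(\chi).
\]
\end{lemma}
\begin{proof}
Regard $\Phi$ as a differential on the sphere punctured at the vertices. By Proposition~\ref{traj}, a closed or recurrent trajectory cannot stay in $\D$ in either direction. So all but finitely many trajectories $\gamma$ in $\D$ are cross-cuts meeting two sides orthogonally. The union of such a $\gamma$ with its reflection is a closed trajectory.

The arc $\chi\circ\gamma$ joins the same two sides as $\gamma$, so the two doubled curves are freely homotopic. For almost every $\gamma$, the map $\chi$ is locally absolutely continuous along $\gamma$. Proposition~\ref{traj}(ii) then gives $\int_\gamma|d(x\circ\chi)|\geq\int_\gamma|dx|$. Integrating over the trajectories yields
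\[
 \int_\D|\partial_x(x\circ\chi)|\,|\Phi|\area\geq\int_\D|\Phi|\area.
\]
Now expand the square in $\mathcal R(\chi)$, and use conformal invariance of the Dirichlet integral.
\end{proof}

\subsection{The multiplier rule}
\begin{lemma}[Minimisers under a cap]\label{lagrange}
Let $P$ be admissible and $N\geq2$. Suppose $\mathcal F_E$ contains a map with dilatation at most $N$ and finite $\I_P$. Then $\I_P$ attains its minimum among these maps. Each minimiser $f$ is a solution with cap $N$, and its differential lies in $\mathcal Q_E$.
\end{lemma}
\begin{proof}
Existence follows from normalised quasiconformal compactness and Proposition~\ref{known}(iv). Put $h=f^{-1}$, and let $\psi^\lambda$ be the quasiconformal self-map of $\D$ with coefficient $\lambda$ which fixes $1,i,-i$. Let $\varrho$ be the Poincar\'e distance with $\varrho(0,r)=\log\frac{1+r}{1-r}$. Then
\[
 K_{\psi^\lambda\circ f}\circ h=\exp\varrho(\lambda,\mu_h).
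\]
Since $P'(1)=0$, the derivative of $\I_P(\psi^\lambda\circ f)$ at $\lambda=0$, in a bounded compactly supported direction $\lambda$, is $-2\re\int\Phi_P\lambda\area$. Here $\Phi_P$ is the expression \eqref{hopf} with $s=P'(k)$ everywhere.

Let $w_j$ run through the vertices other than $1,i,-i$. By the Ahlfors--Bers variational formula \cite{AB}, the functions $\lambda\mapsto\arg\psi^\lambda(w_j)$ are real analytic. Their derivatives at zero are $\re\int\phi_j\lambda\area$, where the $\phi_j$ form a basis of $\mathcal Q_E$.

The energy is finite and the hyperbolic area is infinite. So there is a compact set $S\subset\D$ of positive area on which $K_h\leq3/2$. The $\phi_j$ are linearly independent on $S$. Choose bounded $\lambda_j$ supported in $S$ with $\re\int\phi_i\lambda_j\area=\delta_{ij}$, and set
\[
 \Phi=\sum_j\Bigl(\re\int\Phi_P\lambda_j\area\Bigr)\phi_j\in\mathcal Q_E.
\]

The set $\Delta(w)=\{\lambda:\varrho(\lambda,\mu_h(w))\leq\log N\}$ is a closed Euclidean disk containing zero. Let $\lambda$ be measurable and compactly supported, with $\lambda(w)\in\Delta(w)$. The implicit function theorem gives coefficients
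\[
 \lambda_\tau=\tau\lambda+\sum_jb_j(\tau)\lambda_j,\qquad b_j(0)=0,\qquad b_j'(0)=-\re\int\phi_j\lambda\area,
\]
for which $\psi^{\lambda_\tau}$ fixes every vertex. For small $\tau\geq0$ we have $\lambda_\tau(w)\in\Delta(w)$: on $S$ because $3/2<N$, and off $S$ by convexity. Minimality gives $\re\int(\Phi-\Phi_P)\lambda\area\geq0$.

It follows that, for almost every $w$, we have $\re[(\Phi-\Phi_P)(w)\lambda]\geq0$ for all $\lambda\in\Delta(w)$. If $K_h(w)<N$, then zero is interior to $\Delta(w)$, and $\Phi(w)=\Phi_P(w)$. If $K_h(w)=N$, then zero is a boundary point with inner normal $\mu_h/|\mu_h|$, and $\Phi-\Phi_P$ is a nonnegative multiple of $\overline{\mu_h}$. This is \eqref{hopf}.
\end{proof}

\subsection{Removal of the cap and comparison with monotone maps}
Let $f$ be a solution with $k<N$, and let $H\in\M_\beta$. With $k$ and $s$ evaluated at $H$, define
\begin{align*}
 \Gamma_1&=\eta(H)\bigl[W_P(DH)-s|DH|^2+(ks-P(k))J_H\bigr],\\
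 \Gamma_2&=\eta(H)s|DH|^2-|\nabla(u\circ H)|^2.
\end{align*}
Both are nonnegative, by \eqref{young} and \eqref{frame}. The map $\chi=f\circ H$ is in $W^{1,2}_\loc$ because $f$ is $C^1$, and $u\circ H$ means $x\circ\chi$. If $\Phi\equiv0$, we put $\Gamma_2=\mathcal R=0$.

\begin{proposition}[The polygon minimiser]\label{polygon}
For every admissible $P$ and every $E$, there is a solution $f\in\mathcal F_E$ with $k<N$ everywhere and $\Phi\in\mathcal Q_E$, such that
\begin{equation}\label{polybound}
 t,k\leq C\exp\bigl(C\I_P(f)\bigr).
\end{equation}
For every $H\in\M_\beta$,
\begin{equation}\label{gap}
 \E_P(H)-\I_P(f)\geq\int_\D(\Gamma_1+\Gamma_2)\area+\mathcal R(f\circ H)\geq0.
\end{equation}
\end{proposition}
\begin{proof}
Choose a smooth circle diffeomorphism equal to $f_0$ on $E$. Proposition~\ref{known}(iii) gives $f_*\in\mathcal F_E$ of finite energy. Put $k_*=K_{f_*}$, take $N\geq2\|k_*\|_\infty$, and let $f$ be given by Lemma~\ref{lagrange}. We may assume $\Phi\not\equiv0$.

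Apply Lemma~\ref{dirichlet} to $f\circ f_*^{-1}$. Together with \eqref{mass} and \eqref{frame}, it gives
\[
 \int_\D ks\harea=\int_\D|\Phi|\area\leq\int_\D|\nabla(u\circ f_*^{-1})|^2\area\leq\int_\D k_*s\harea<\infty.
\]
Below the cap, convexity gives $(k_*-k)s\leq P(k_*)$. Hence
\[
 \frac12\int_{\{k=N\}}ks\harea\leq\int_{\{k=N\}}(k-k_*)s\harea
 \leq\int_{\{k<N\}}(k_*-k)s\harea\leq\I_P(f_*).
\]
By \eqref{stress}, the quantity $\mathcal N$ of Proposition~\ref{global} is at most $C\I_P(f_*)$. So $k$ is bounded independently of $N$, and for large $N$ the cap is never reached. Then \eqref{stress} gives $\mathcal N\leq C\I_P(f)$, which proves \eqref{polybound}.

For the comparison, Proposition~\ref{known}(i) and \eqref{mass} give
\[
 \int_\D\eta(H)(ks-P(k))J_H\area=\int_\D|\Phi|\area-\I_P(f)<\infty.
\]
Consequently
\[
 \E_P(H)-\I_P(f)=\int_\D(\Gamma_1+\Gamma_2)\area+\int_\D|\nabla(u\circ H)|^2\area-\int_\D|\Phi|\area.
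\]
The map $f\circ H$ fixes the vertices, so Lemma~\ref{dirichlet} proves \eqref{gap}.
\end{proof}

\section{The relaxed problem}
\subsection{Existence and asymptotic conformality}
Suppose $\M_\beta\neq\emptyset$, and put $m=\inf_{\M_\beta}\overline\E_p$. Choose increasing finite sets $E_n$ with dense union. Let $P^n=P_p$ if $p\geq\pc$, and $P^n=\overline P_p+P_2/n$ otherwise. Then $\overline P_p\leq P^n\leq(1+1/n)\overline P_p$. Let $f_n$ be the map given by Proposition~\ref{polygon} for $P^n$ and $E_n$. The associated quantities carry the subscript $n$.

\begin{proposition}[The limit of the polygon minimisers]\label{exist}
A subsequence of $f_n$ converges uniformly on $\overline\D$ to a quasiconformal extension $f$ of $f_0$. Its inverse $h$ minimises $\overline\E_p$ in $\M_\beta$, and $\I_{P^n}(f_n)\to m$. The functions $t_n$, $k_n$ and $K_f$ are bounded by $K_0=C\exp(Cm)$. For each $\varepsilon>0$ there are $\rho<1$ and $n_0$ such that
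\begin{equation}\label{collar}
 k_n\leq1+\varepsilon\quad\text{on }\{\rho<|z|<1\},\qquad n\geq n_0.
\end{equation}
In particular $f$ and $h$ are asymptotically conformal.
\end{proposition}
\begin{proof}
By \eqref{gap}, $\I_{P^n}(f_n)\leq(1+1/n)m$. So \eqref{polybound} gives the common bound $K_0$. Quasiconformal compactness gives a limit $f$, which agrees with $f_0$ on a dense set and hence on $\Sone$. Proposition~\ref{known}(iv) gives $\overline\I_p(f)\leq m$. Thus $h\in\M_\beta$ is a minimiser, and the energies converge.

Subtracting the semicontinuity inequality on $\D_R$ from the convergence of the total energies gives
\[
 \limsup_n\int_{|z|\geq R}P^n(k_n)\harea\leq\int_{|z|\geq R}\overline P_p(K_f)\harea.
\]
The right side tends to zero as $R\uparrow1$. Given $0<a\leq a_1$, inequality \eqref{stress} and Lemma~\ref{small} therefore give $t_n\leq C_0a$ on a fixed annulus $\{\rho<|z|<1\}$, for all large $n$. Since $k_n-1\leq Ct_n^{2/(p-1)}$ for small $t_n$, this proves \eqref{collar}. The bound passes to the limit $f$.
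\end{proof}

\subsection{Uniqueness}
Below $\pc$ the profile is affine beyond $\Kv$, so strict convexity alone cannot give uniqueness. We use it near the circle, and then move inwards along trajectories.

\begin{proposition}[Uniqueness in the monotone class]\label{unique}
If $H\in\M_\beta$ and $\overline\E_p(H)=m$, then $H=h$.
\end{proposition}
\begin{proof}
Put $\chi_n=f_n\circ H$ and $\chi=f\circ H$. Then $\chi_n\to\chi$ uniformly, and $\chi=\id$ on $\Sone$. If $m=0$, both $f$ and $H$ are holomorphic, and the assertion is clear. Assume $m>0$. Since $\E_{P^n}(H)\to m$, inequality \eqref{gap} gives
\begin{equation}\label{gapzero}
 \int_\D(\Gamma_{1,n}+\Gamma_{2,n})\area+\mathcal R_n(\chi_n)\longrightarrow0.
\end{equation}
After extraction, $\Gamma_{1,n}$ and $\Gamma_{2,n}$ tend to zero almost everywhere.

\emph{The strictly convex region.} If $p\geq\pc$, put $U=\D$ and $k_1=K_0$. If $p<\pc$, fix $1<k_1<\Kv$, and use \eqref{collar} to choose $U=\{\rho<|z|<1\}$ on which $k_n\leq k_1$ for large $n$.

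Consider a typical point $w\in H^{-1}(U)$ with $A=DH(w)\neq0$. Every limit point $k$ of $k_n(H(w))$ gives equality in \eqref{young} for $\overline P_p$. Hence $\det A>0$ and $k_n(H(w))\to K_A\leq k_1$.

If $K_A=1$, it follows that $\mu_{\chi_n}(w)\to0$. If $K_A>1$, then $s_n(H(w))$ stays away from zero. So $\Gamma_{2,n}(w)\to0$ forces the direction of $\nabla u_n(H(w))$ to approach the major axis of the ellipse $A(\D)$. By \eqref{frame}, this is the direction which $Df_n$ stretches least, the ratio of the stretches being $k_n$. Again $\mu_{\chi_n}(w)\to0$.

Thus the $\chi_n$ are uniformly quasiregular on $H^{-1}(U)$, and their coefficients tend to zero almost everywhere. They are bounded in $W^{1,2}_\loc$ there, so $\chi$ is holomorphic on $H^{-1}(U)$. If $p\geq\pc$, this gives $\chi=\id$. If $p<\pc$, the reflection principle gives $\chi=\id$ on an annulus $\{\rho'<|w|<1\}$.

\emph{Horizontal speeds.} By \eqref{mass} and $k_ns_n\leq K_0^2$, the $\Phi_n$ are bounded in $L^1_\loc$. A subsequence converges locally uniformly to a holomorphic $\Phi$. We have $\Phi\not\equiv0$: otherwise $P^n(k_n)\leq k_ns_n$ and semicontinuity would give $m=0$.

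Take $\partial_x,\partial_y$ in natural coordinates of $\Phi_n$. By \eqref{frame},
\begin{align*}
 |\partial_x(u_n\circ H)|^2+k_n^{-2}|\partial_x(v_n\circ H)|^2
 &=\eta(H)s_n|\partial_xH|^2\\
 &\leq\frac{\Gamma_{2,n}}{|\Phi_n|}+|\partial_x(u_n\circ H)|^2+|\partial_y(u_n\circ H)|^2.
\end{align*}
Since $k_n\leq K_0$, \eqref{gapzero} implies $\int|\partial_x(v_n\circ H)|^2|\Phi_n|\area\to0$. The speed of $\chi_n$ along trajectories, in the metric of $\Phi_n$, is
\[
 \Lambda_n=\bigl(|\partial_x(u_n\circ H)|^2+|\partial_x(v_n\circ H)|^2\bigr)^{1/2}.
\]
Using \eqref{gapzero} once more, we obtain $\int_\D(\Lambda_n-1)^2|\Phi_n|\area\to0$.

\emph{Passage to the limit.} Fix a small closed rectangle in a natural coordinate $\zeta$ of $\Phi$, and choose natural coordinates $\zeta_n\to\zeta$. The curves $x\mapsto\chi_n(\zeta_n^{-1}(x+iy))$ converge uniformly to $x\mapsto\chi(\zeta^{-1}(x+iy))$, within a compact subset of $\D$. Along a subsequence, for almost every $y$, their speeds tend to one in $L^2(dx)$.

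On that compact set, $|\Phi_n|/|\Phi|\to1$ uniformly outside arbitrarily small disks about the finitely many zeros of $\Phi$. These disks have small diameter in the metric of $\Phi$. It follows that the limit curves are $1$-Lipschitz in that metric. By continuity this holds for every $y$. So $\chi$ is $1$-Lipschitz along every trajectory of $\Phi$.

Let $\gamma$ be a trajectory which leaves every compact set in both directions, parametrised by length. Any point of $\gamma$ lies on an arc $\gamma|_{[a,b]}$ whose endpoints are in the annulus where $\chi=\id$. The curve $\chi\circ\gamma|_{[a,b]}$ is $1$-Lipschitz and has the same endpoints. By Proposition~\ref{traj}(i) it equals $\gamma|_{[a,b]}$. Such trajectories are dense, so $\chi=\id$ and $H=h$.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}
\begin{proof}
A quasiconformal map has finite $\I_p$ exactly when its coefficient is in $L^p(dA_\eta)$. So (a) implies (b), and Proposition~\ref{known}(ii) shows that (b) implies (c). Under (c), Proposition~\ref{exist} gives a quasiconformal extension $f$ with $\I_p(f)\leq C\,\overline\I_p(f)<\infty$, which proves (a). The remaining assertions are Propositions~\ref{exist} and~\ref{unique}.
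\end{proof}

\section{At and above the threshold}
\subsection{Stationary quasiconformal maps}
The next lemma extends to all $p\geq\pc$ the arguments of \cite[Lemma 9.3, Corollary 9.4 and Theorem 9.8]{MY2}.

\begin{lemma}[Stationary maps are minimisers]\label{stationary}
Let $p\geq\pc$, and let $f$ be a $K_0$-quasiconformal extension of $f_0$ with $\I_p(f)<\infty$. Suppose the Ahlfors--Hopf differential $\Phi$ of $h=f^{-1}$ is holomorphic. Then $f=F_{(p)}$. Moreover the H\"older norm of $\mu_f$ on $\D_{1/2}$ is bounded, and $\int_\D|\Phi|^q\eta^{1-q}\area\asymp\I_p(f)$, with constants and H\"older exponent depending only on $p$ and $K_0$.
\end{lemma}
\begin{proof}
The map $f$ is a solution with cap $N=K_0+1$, and $t^2=k^2P_p'(k)$ is bounded. The functions $\psi_X$ used in Lemma~\ref{killing} are therefore uniformly quasiregular and uniformly bounded on compact sets. The proof of that lemma gives the H\"older bound.

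The same bound holds for every map $\widetilde f=B\circ f\circ A$, with $A,B$ automorphisms and $\widetilde f(0)=0$. By quasiconformal compactness and Schauder estimates, these maps are precompact in $C^1(\D_{1/4})$. Each limit is quasiconformal with H\"older coefficient, so it has positive Jacobian. Hence $J_{\widetilde f}(0)\asymp1$, that is, $\eta(h)J_h\asymp\eta$. By \eqref{hopf}, $|\Phi|/\eta\asymp|\mu_h|^{p-1}$. Since $(p-1)q=p$, the norm estimate follows.

Let $H=H_{(p)}$ and $\chi=f\circ H$. This is a quasiconformal map equal to the identity on $\Sone$. Its inverse $F_{(p)}\circ h$ has coefficient $\nu$ with $|\nu|\leq|\mu_h|+|\mu_{F_{(p)}}\circ h|$. As $\eta(h)J_h\asymp\eta$, we have $\nu\in L^p(dA_\eta)$. The Reich--Strebel inequality \cite{RS} states that
\begin{equation}\label{rs}
 \int_\D\frac{|\phi||\nu|^2-\re(\phi\nu)}{1-|\nu|^2}\area\geq0
\end{equation}
for integrable holomorphic $\phi$. The bounded differentials $\rho^2\Phi(\rho w)$ converge to $\Phi$ in $L^q(\eta^{1-q}\,dA)$ as $\rho\uparrow1$ \cite[Lemma 9.2]{MY2}. By H\"older's inequality, \eqref{rs} holds for $\phi=\Phi$, and the integral converges absolutely.

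The inequality $\Gamma_1+\Gamma_2\geq0$ reads
\begin{align*}
 \eta(H)\bigl[W_{P_p}(DH)-P_p(k)J_H\bigr]
 &\geq|\nabla(x\circ\chi)|^2-|\Phi(\chi)|J_\chi\\
 &=2|\Phi(\chi)||\chi_{\bar w}|^2+2\re\bigl(\Phi(\chi)\chi_w\chi_{\bar w}\bigr).
\end{align*}
Since $\nu\circ\chi=-\chi_{\bar w}/\overline{\chi_w}$, the integral of the last expression is twice the integral in \eqref{rs}. Hence $\E_p(H)\geq\I_p(f)=\E_p(h)$, and uniqueness gives $h=H$.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
\begin{proof}
Here $\overline\E_p=\E_p$, so Theorem~\ref{A} gives the first assertion of (i). For any extension $G$ of finite distortion and finite energy, Proposition~\ref{known}(ii) gives
\[
 \I_p(F_{(p)})=\E_p(H_{(p)})\leq\E_p(G^{-1})\leq\I_p(G).
\]
Equality forces $G^{-1}=H_{(p)}$. This proves (i).

A quasiconformal minimiser is stationary under compactly supported smooth changes of variable on either side. So $\Phi_p$ is holomorphic \cite[Theorem 2.5]{MY2}. Lemma~\ref{stationary} and \eqref{mainbound} give (iii).

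Lemma~\ref{killing} shows that $F_{(p)}$ is a $C^{1,\alpha}_\loc$ diffeomorphism with conformal set $Z$. Off $Z$, the function $v$ has nonzero H\"older gradient and solves the analytic elliptic equation $d*\mathcal A(dv)=0$. It is real analytic by Schauder theory and \cite{Morrey}. So are $u$, $F_{(p)}$ and the inverse map. For $\pc\leq p<2$, the $C^{2,\alpha}$ assertion is \cite[Proposition 5.1]{MY2}, which applies to stationary quasiconformal maps. This proves (ii).

For (iv), let $p_j\to p$ in $[p_0,\infty)$. The energies $\I_{p_j}(F_{(p_0)})$ are bounded. By \eqref{mainbound}, the maps $F_{(p_j)}$ are uniformly quasiconformal. By Lemma~\ref{stationary}, applied after automorphisms, their coefficients are uniformly H\"older on compact sets. A subsequence therefore converges uniformly and in $C^1_\loc$ to a quasiconformal diffeomorphism $f$ extending $f_0$, and the inverses converge in the same way.

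By \eqref{hopf}, the $\Phi_{p_j}$ converge locally uniformly to the Ahlfors--Hopf differential of $f^{-1}$ at exponent $p$, which is thus holomorphic. Fatou's lemma gives $\I_p(f)<\infty$. Lemma~\ref{stationary} identifies $f$ with $F_{(p)}$, so the whole sequence converges.
\end{proof}

\section{Below the threshold}
Let $1<p<\pc$ and $f_0\in T^p$. Write $h=H_{(p)}$, $m=\overline\E_p(h)$, $W=W_{P_p}$ and $\overline W=W_{\overline P_p}$. Both densities are continuous and homogeneous of degree two on $\{\det A\geq0\}$.

\subsection{Equality of the infima}
The stripes and the localisation in the following proof are those of \cite[Lemmas 6.1 and 6.2]{MY2}.

\begin{lemma}[Recovery by laminates]\label{laminate}
We have $\inf_{\M_\beta}\E_p=m$.
\end{lemma}
\begin{proof}
Since $\overline W\leq W$, only the upper bound needs proof. Fix $\varepsilon>0$, and let $\det A>0$ and $K_A>\Kv$. After rotations and scaling, $A=\operatorname{diag}(1,\tau)$ with $0<\tau<\tau_{\mathrm v}=1/\Kv$. By \eqref{envelope}, the function $\tau'\mapsto\overline W(\operatorname{diag}(1,\tau'))$ is affine on $[0,\tau_{\mathrm v}]$. It agrees with the corresponding value of $W$ at both endpoints.

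For $0<\delta<\tau$, let $\sigma$ be periodic, with $\sigma'$ a smoothing of a step function with values $\delta-\tau$ and $\tau_{\mathrm v}-\tau$. Let $0\leq\varphi\leq1$ be a smooth cutoff on a square $Q$ centred at zero, and put
\[
 \psi(x,y)=\Bigl(x,\ y+\frac{\varphi(x,y)\sigma(ny)}{n\tau}\Bigr).
\]
For large $n$ this is a diffeomorphism of $Q$, equal to the identity near $\partial Q$. Where $\varphi=1$, the matrix $AD\psi$ alternates between $\operatorname{diag}(1,\delta)$ and $\operatorname{diag}(1,\tau_{\mathrm v})$, up to the smoothing. Take $\delta$ small, the smoothing and the boundary layer thin, and $n$ large. Then
\[
 \frac1{|Q|}\int_QW(AD\psi)\area<(1+\varepsilon)\overline W(A).
\]

Let $w_0$ be an $L^2$-Lebesgue point of $Dh$ in $S=\{K_h>\Kv\}$, and take $A=Dh(w_0)$. Transplant $\psi$ to a diffeomorphism $\psi_\rho$ of $Q_\rho=w_0+\rho Q$. As $\rho\downarrow0$, the rescaled gradients of $h$ and $h\circ\psi_\rho$ converge in $L^2(Q)$ to $A$ and $AD\psi$. The weights converge uniformly to $\eta(h(w_0))$. Hence, for all small $\rho$,
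\[
 \E_p(h\circ\psi_\rho;Q_\rho)\leq(1+\varepsilon)\overline\E_p(h;Q_\rho).
\]
By Vitali's theorem, finitely many disjoint such squares cover $S$, except for a set on which the $\E_p$-energy of $h$ is less than $\varepsilon$. Modify $h$ on these squares. The result is quasiconformal with trace $\beta$. Since $W(Dh)=\overline W(Dh)$ off $S$, its energy is at most $(1+\varepsilon)m+\varepsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}
\begin{proof}
The first assertion is Lemma~\ref{laminate}. If $H$ minimises $\E_p$, then $\overline\E_p(H)\leq\E_p(H)=m$, so $H=h$ by Theorem~\ref{A}. Thus the infimum is attained exactly when $\E_p(h)=\overline\E_p(h)$. As $h$ is quasiconformal and $P_p>\overline P_p$ precisely on $(\Kv,\infty)$, this means $K_h\leq\Kv$ almost everywhere. In that case $h$ is a minimiser of finite distortion, and it is a diffeomorphism by \cite[Theorem A(iii)]{MY2}.

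Choose $0<a\leq a_1$, depending only on $p$, so small that $t\leq C_0a$ implies $k\leq\Kv$ for every admissible profile. The polygon minimisers satisfy $\I_{P^n}(f_n)\leq2m$. If $m$ is less than a suitable $\varepsilon_p$, then \eqref{stress} and Lemma~\ref{small} give $t_n\leq C_0a$ throughout $\D$. Hence $K_h\leq\Kv$, and the infimum is attained.

Finally, some smooth circle diffeomorphisms have no $\Kv$-quasiconformal extension: it suffices to distort the cross-ratio of four points enough, as in \cite[Proposition 3.4]{MY2}. They lie in $T^p$ by Proposition~\ref{known}(iii). For these data $\E_p$ has no minimiser in $\M_\beta$.
\end{proof}

\end{document}
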